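# A minimum-principle proof of the Harvey–Lawson theorem on finite volume flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that under a Morse–Stokes gradient flow the pullbacks of a form $\alpha$ converge to $\sum_p(\int_{U_p}\alpha)[S_p]$, and they derived Morse theory from this. We give a short, elementary proof. The error in the formula is a current on $X\times X$, invariant under the gradient flow of $f(y)-f(x)$. We minimize this function on the support of the error and reach a contradiction in a single coordinate chart. The proof needs no normal form for the flow and no smooth structure on the closure of its graph.

## 1. The theorem

Let $X$ be a closed oriented Riemannian manifold of dimension $n\ge1$. Let $f$ be a Morse function and $\varphi_t$ the flow of $V=\nabla f$. A critical point $p$ has index $\lambda_p$, stable manifold $S_p$ and unstable manifold $U_p$. We use two textbook facts [BH, Chs. 3–4]:

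- Every orbit converges to a critical point in each time direction.
- $S_p$ and $U_p$ are embedded copies of $\mathbb R^{\lambda_p}$ and $\mathbb R^{n-\lambda_p}$, transverse at $p$.

Orient them so that $T_pU_p\oplus T_pS_p=T_pX$ as oriented spaces.

A smooth map $h:N\to (M,g)$ has *finite volume* if the density $\sqrt{\det h^*g}$ is integrable on $N$. For a form $\omega$ of degree $\dim N$, the pullback $h^*\omega$ is dominated by $\|\omega\|_\infty$ times this density. We assume:

- **(H1)** The map $\Phi:[0,\infty)\times X\to X\times X$, $\Phi(t,x)=(\varphi_tx,x)$, has finite volume.
- **(H2)** Every $S_p$ and every $U_p$ has finite volume.
- **(H3)** If a nonconstant orbit runs from $p$ to $q$, then $\lambda_p<\lambda_q$.

These are the Morse–Stokes conditions of [HL, Definition 3.1] with one condition omitted. That definition also requires the metric to be *tame*, meaning Euclidean in Morse coordinates near each critical point.

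A form $\alpha$ defines the current $\mathbf I\alpha:\beta\mapsto\int_X\alpha\wedge\beta$. The boundary of a current is $\partial C(\beta)=C(d\beta)$, and $d=(-1)^{k+1}\partial$ on currents of degree $k$. Let $\Delta\subset X\times X$ be the diagonal, and define currents on $X\times X$ by
$$
P_t(\omega)=\int_{\{t\}\times X}\Phi^*\omega,\qquad
T(\eta)=-\int_{[0,\infty)\times X}\Phi^*\eta .
$$
Thus $P_t$ is the graph of $\varphi_t$. The integral of a form over a manifold of the wrong dimension is zero.

**Theorem.** *Assume* (H1)–(H3).

**(a)** *As currents on $X\times X$,*
$$
\lim_{t\to\infty}P_t=\sum_p[U_p\times S_p],\qquad
\partial T=[\Delta]-\sum_p[U_p\times S_p].
$$

**(b)** *For every smooth form $\alpha$ on $X$,*
$$
\lim_{t\to\infty}\varphi_t^*\alpha=\mathbf P\alpha:=\sum_p\Big(\int_{U_p}\alpha\Big)[S_p]
$$
*as currents. There is a continuous operator $\mathbf T$ of degree $-1$, from smooth forms to flat currents, with $d\mathbf T+\mathbf Td=\mathbf I-\mathbf P$.*

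**(c)** *The real span $\mathcal S^{\mathbb R}$ of the $[S_p]$ is a subcomplex of the currents. The operator $\mathbf P$ maps onto it and induces $H^*_{\rm dR}(X)\cong H(\mathcal S^{\mathbb R})$. The integer span $\mathcal S^{\mathbb Z}$ is a subcomplex of the integral currents, and its inclusion induces $H(\mathcal S^{\mathbb Z})\cong H_*(X;\mathbb Z)$.*

### Previous proofs

For tame metrics this is Theorems 3.3 and 4.1–4.3 of Harvey and Lawson [HL]. The complex of currents $[S_p]$ goes back to Laudenbach [Lau]. The heart of the theorem is (a), which [HL] proves in three steps:

1. The support of $\lim P_t$ is located by compactness of broken orbits.
2. The linear form of the flow is used to show that the closure of the image of $\Phi$ is a smooth manifold with boundary, away from a singular set.
3. The singular set, a union of submanifolds, is removed by Federer's support theorem.

Latschev [Lat] and Cibotaru [Ci] treat Morse–Bott–Smale flows using resolutions by manifolds with corners. Minervini [Mi] (see also [HM]) removed tameness for Morse–Smale flows, using Shilnikov's boundary value estimates and horned stratifications. Cibotaru and Pereira [CP] combine these two methods. Dang and Rivière [DR] treat smoothly linearizable Morse–Smale flows by microlocal analysis and obtain an exponential rate. The recent quantitative version in [DKLZ] follows the strategy of [HL].

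Several of these works also show that transversality implies finite volume. That is a separate statement, which [HL] quotes from [HL′], and we do not address it.

### What is new

The contribution is the proof of (a) in §3. It rests on two observations.

- **One chart suffices.** The error current is invariant under a gradient flow on $X\times X$. Near the lowest point of its support, it is therefore carried by a single smooth submanifold. No singular set has to be examined.
- **No limit has to be computed.** In that chart, a test form can be replaced by one that is closed along the image of $\Phi$. Its integral over $P_t$ is then independent of $t$.

Step 2 above disappears, and with it the need for tameness, resolutions or asymptotic estimates. What remains of steps 1 and 3 is a statement about pairs of critical points (Lemma 2) and a statement about one coordinate plane (Lemma 3). Both are proved below in a few lines. Parts (a) and (b) use only calculus and the two textbook facts above. Part (c) is then proved over $\mathbb R$ and $\mathbb Z$ by a single argument.

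Several ingredients are known. The Stokes argument giving (1) is from [HL], and the passage from kernels to operators is from [HP]. Lemmas 1 and 2 are standard arguments for gradient flows, and Lemma 3 is an elementary case of [F, 4.1.15]. Dang and Rivière [DR] use an extremal critical point of the support in their study of resonant states. The filtration in §4 is a version of the classical cellular one (see, for example, [AM]).

## 2. Three lemmas

**Lemma 1.** *Let $F$ be a Morse function on a closed Riemannian manifold, $\psi_s$ the flow of $-\nabla F$, and $c$ a critical point. Then $c$ has a neighbourhood $O$ with the following property: if $w\in O$ and $F(\psi_sw)\ge F(c)$ for all $s\ge0$, then $\psi_sw\to c$.*

*Proof.* Choose $\rho>0$ so that the closed ball of radius $2\rho$ about $c$ contains no other critical point. On the shell $\rho\le\operatorname{dist}(\cdot,c)\le2\rho$ we have $|\nabla F|\ge\delta>0$. So $F$ drops by at least $\delta\rho$ along any orbit that crosses the shell. Take $O=B(c,\rho)\cap\{F<F(c)+\delta\rho\}$. An orbit as in the statement cannot cross the shell, so its limit is $c$. ∎

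Write $x\rightsquigarrow y$ if $(y,x)$ lies in the closure of the image of $\Phi$. That is, there are $x_i\to x$ and $t_i\ge0$ with $\varphi_{t_i}x_i\to y$. For a critical point $r$, we have $x\rightsquigarrow r$ for all $x\in\overline{S_r}$ and $r\rightsquigarrow y$ for all $y\in\overline{U_r}$.

**Lemma 2.** *If $p\ne q$ are critical points and $p\rightsquigarrow q$, then $\lambda_p<\lambda_q$.*

*Proof.* The set $A=\{y:p\rightsquigarrow y\}$ is closed, and it is flow-invariant because $p$ is fixed. Let $B$ be a small closed ball about $q$ containing no other critical point. Take orbit segments from $x_i\to p$ to $y_i\to q$. For large $i$, let $z_i$ be the last point of the $i$-th segment on $\partial B$. Passing to a subsequence, $z_i\to z\in A\cap\partial B$.

The travel time from $z_i$ to $y_i$ tends to infinity, since $z$ cannot reach the fixed point $q$ in finite time. Hence the forward orbit of $z$ stays in $B$ and converges to $q$. Its backward limit $r$ lies in $A$, and $\lambda_r<\lambda_q$ by (H3). If $r\ne p$, repeat with $r$ in place of $q$. The index drops each time, so we arrive at $p$. ∎

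**Lemma 3.** *Let $E$ be a current on a closed manifold which is a finite linear combination of currents*
$$
\omega\mapsto\int_Nh^*\omega\qquad\text{and}\qquad\omega\mapsto\int_Nh^*d\omega,
$$
*each $h$ having finite volume. Let $O$ be an open box with coordinates $(a,b)\in\mathbb R^l\times\mathbb R^m$, and suppose $O\cap\operatorname{spt}E\subset\{b=0\}$. If $\omega$ has compact support in $O$ and pulls back to zero on $\{b=0\}$, then $E(\omega)=0$.*

*Proof.* Each monomial of $\omega$ either contains some $db_i$ or has a coefficient vanishing on $\{b=0\}$. By Taylor's formula and linearity, we may assume
$$
\omega=z\,\eta+dz\wedge\theta,
$$
where $z$ is one of the $b_i$. After multiplying by a cutoff, $\eta$ and $\theta$ have compact support in $O$.

Choose $\sigma\in C_c^\infty(\mathbb R)$ with $\sigma(s)=s$ near $0$. Put $z_\varepsilon=\varepsilon\,\sigma(z/\varepsilon)$ and
$$
\omega_\varepsilon=z_\varepsilon\eta+dz_\varepsilon\wedge\theta,
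\qquad\text{so that}\qquad
d\omega_\varepsilon=z_\varepsilon\,d\eta+dz_\varepsilon\wedge(\eta-d\theta).
$$
Since $\omega_\varepsilon=\omega$ near $\{b=0\}$, we have $E(\omega)=E(\omega_\varepsilon)$.

As $\varepsilon\to0$, the function $z_\varepsilon$ tends to $0$ uniformly and $dz_\varepsilon=\sigma'(z/\varepsilon)\,dz$ stays bounded. Moreover $h^*dz_\varepsilon\to0$ at every point of $h^{-1}(O)$ where $z\circ h\ne0$ or $d(z\circ h)=0$. The remaining points form a hypersurface, which has measure zero. Dominated convergence gives $E(\omega_\varepsilon)\to0$. ∎

## 3. Proof of (a) and (b)

By Stokes' theorem on $[0,t]\times X$ and (H1), the limit $P=\lim_{t\to\infty}P_t$ exists and
$$
P(\omega)=\int_\Delta\omega+\int_{[0,\infty)\times X}\Phi^*d\omega. \tag{1}
$$
In other words, $\partial T=[\Delta]-P$. Put $Q=\sum_r[U_r\times S_r]$ and $E=P-Q$. We must show that $E=0$. By (1), (H1) and (H2), the current $E$ is of the kind considered in Lemma 3.

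**The lowest point of the support.** On $X\times X$ let
$$
F(y,x)=f(y)-f(x),\qquad \psi_s(y,x)=(\varphi_{-s}y,\varphi_sx).
$$
Then $F$ is a Morse function and $\psi_s$ is the flow of $-\nabla F$. We have $F\ge0$ on the image of $\Phi$ and on each $U_r\times S_r$.

Since $\psi_s\Phi(t,x)=\Phi(t-2s,\varphi_sx)$ for large $t$, the map $\psi_s$ carries $P_t$ to $P_{t-2s}$. So it preserves $P$. It also preserves each oriented manifold $U_r\times S_r$. Hence $\operatorname{spt}E$ is a compact $\psi$-invariant set.

Suppose $E\ne0$, and let $c=(q,p)$ minimize $F$ on $\operatorname{spt}E$. Because $F$ strictly decreases along nonconstant orbits, $c$ is a fixed point. So $p$ and $q$ are critical points of $f$. The points that flow to $c$ under $\psi$ form the submanifold $L=U_q\times S_p$. On the neighbourhood $O$ given by Lemma 1,
$$
O\cap\operatorname{spt}E\subset L. \tag{2}
$$
We show that $E$ vanishes near $c$, which contradicts $c\in\operatorname{spt}E$.

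**Case 1: $p\ne q$.** If $c\in\operatorname{spt}P$, then $p\rightsquigarrow q$. If $c\in\operatorname{spt}Q$, then $p\rightsquigarrow r\rightsquigarrow q$ for some critical point $r$. Either way, Lemma 2 gives $\lambda_p<\lambda_q$, so
$$
\dim L=n-\lambda_q+\lambda_p<n .
$$
Every $n$-form therefore pulls back to zero on $L$. Shrink $O$ to a coordinate box in which $L$ is a coordinate plane. By (2) and Lemma 3, $E=0$ on $O$.

**Case 2: $p=q$.** Now $F(c)=0$. Each $U_r\times S_r$ is invariant and lies in $\{F\ge0\}$, so by Lemma 1 its intersection with $O$ lies in $L$. For $r\neq p$ this intersection is therefore empty. Thus $Q=[L]$ on $O$.

Take positively oriented coordinates $(u,v)$ centred at $p$ in which $U_p=\{v=0\}$ and $S_p=\{u=0\}$. Write $y=(u',v')$ and $x=(u,v)$, and set $a=(u',v)$ and $b=(u,v')$. Shrink $O$ to a box centred at $c$ in the coordinates $(a,b)\in\mathbb R^n\times\mathbb R^n$. In this box,
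$$
L=\{b=0\},\qquad \Delta=\{a=b\},\qquad S_p\times U_p=\{a=0\},
$$
and $a$ is a positively oriented coordinate on both $L$ and $\Delta$.

We have $f<f(p)$ on $S_p\setminus\{p\}$ and $f>f(p)$ on $U_p\setminus\{p\}$. Hence $F<0$ where $a=0$ and $b\ne0$. Fix a cutoff function $\chi(b)$, compactly supported in the $b$-factor of $O$ and equal to $1$ near $0$. By compactness, for small $\varepsilon>0$,
$$
\chi(b)=1\ \text{ if }|b|\le\varepsilon,
\qquad
F<0\ \text{ if }|a|\le\varepsilon\text{ and }b\in\operatorname{spt}d\chi .
$$

Let $\omega$ be an $n$-form supported in $\{|a|<\varepsilon,\ |b|<\varepsilon\}$. Write its pullback to $L$ as $\gamma(a)\,da$, where $da=da_1\wedge\dots\wedge da_n$, and put
$$
\omega'=\chi(b)\,\gamma(a)\,da .
$$
By (2) and Lemma 3, $E(\omega)=E(\omega')$. The form $d\omega'=d\chi\wedge\gamma\,da$ is supported in $\{F<0\}$, so $\Phi^*d\omega'=0$. Now (1) gives
$$
P(\omega')=\int_\Delta\omega'=\int\chi(a)\gamma(a)\,da=\int\gamma(a)\,da=\int_L\omega'=Q(\omega').
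$$
So $E(\omega)=0$, and $E$ vanishes near $c$. This proves (a). ∎

**Proof of (b).** Let $\pi_1,\pi_2$ be the projections of $X\times X$, and define
$$
(\mathbf T\alpha)(\beta)=T(\pi_1^*\alpha\wedge\pi_2^*\beta).
$$
By (H1), $\mathbf T\alpha$ has mass at most a constant times $\|\alpha\|_\infty$, so $\mathbf T$ is continuous. Also by (H1), $\mathbf T\alpha$ is the limit in mass of the smooth forms $-\int_0^t\varphi_s^*(\iota_V\alpha)\,ds$, so it is flat.

Let $\deg\alpha=k$, $\deg\beta=n-k$ and $\omega=\pi_1^*\alpha\wedge\pi_2^*\beta$. Then
$$
P_t(\omega)=\int_X\varphi_t^*\alpha\wedge\beta,\qquad
[\Delta](\omega)=(\mathbf I\alpha)(\beta),\qquad
Q(\omega)=(\mathbf P\alpha)(\beta),
$$
$$
\partial T(\omega)=(\mathbf Td\alpha)(\beta)+(-1)^k(\mathbf T\alpha)(d\beta)=(\mathbf Td\alpha+d\mathbf T\alpha)(\beta).
$$
So the two identities in (b) are those of (a), evaluated on $\omega$. ∎

## 4. Proof of (c)

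For an open set $W\subset X$, let $C^{\mathbb R}(W)$ be the complex of currents with compact support in $W$. Let $C^{\mathbb Z}(W)$ be the subcomplex of integral currents, that is, rectifiable currents with rectifiable boundary. Let $R$ denote $\mathbb R$ or $\mathbb Z$. Like [HL], we use the standard comparison theorems:

- Integration over smooth singular chains induces an isomorphism $H_*(W;R)\cong H_*(C^R(W))$. See [dR, Ch. IV] for $\mathbb R$ and [FF, §5] for $\mathbb Z$. By the five lemma, the same holds for pairs of open sets.
- The inclusion $\mathbf I$ of forms into currents is a quasi-isomorphism, meaning that it induces an isomorphism on homology [dR, Ch. IV].

**A filtration.** Put $W_j=\bigcup_{\lambda_p\le j}U_p$, so that $W_j=\emptyset$ for $j<0$ and $W_n=X$. If $\lambda_p=j$, then
$$
\overline{U_p}\setminus U_p\subset X\setminus W_j,
\qquad
\overline{S_p}\setminus\{p\}\subset W_{j-1}. \tag{3}
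$$
Indeed, both closures are closed and flow-invariant, so if one of them meets $U_q$ it contains $q$. For $q\ne p$, Lemma 2 then gives $\lambda_q>j$ in the first case and $\lambda_q<j$ in the second. Finally, $\overline{S_p}\cap U_p=\{p\}$, because $f\le f(p)$ on $\overline{S_p}$.

By (3), each $W_j$ is open. The $U_p$ with $\lambda_p=j$ are disjoint, closed, contractible submanifolds of $W_j$ of codimension $j$, and the complement of their union is $W_{j-1}$. Let $D_p\subset S_p$ be a small closed disc about $p$. It is a normal disc to $U_p$. Excision in tubular neighbourhoods $U_p\times\mathbb R^j$ gives
$$
H_*(W_j,W_{j-1};R)=\bigoplus_{\lambda_p=j}R\,[D_p],
\quad\text{concentrated in degree }j. \tag{4}
$$
Also by (3),
$$
[S_p]-[D_p]\ \text{ has compact support in }W_{j-1}. \tag{5}
$$

**The subcomplexes.** By (3), a small neighbourhood of $p$ meets no other $U_q$ with $\lambda_q=\lambda_p$. An $(n-\lambda_p)$-form $\alpha$ supported there with $\int_{U_p}\alpha=1$ has $\mathbf P\alpha=[S_p]$. So $\mathbf P$ maps onto $\mathcal S^{\mathbb R}$. Since $\mathbf P=\lim\varphi_t^*$ commutes with $d$, its image is a subcomplex. Thus for $\lambda_p=j$,
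$$
\partial[S_p]=\sum_{\lambda_q=j-1}n_{pq}[S_q],\qquad n_{pq}\in\mathbb R .
$$
By (5), this implies
$$
[\partial D_p]=\sum_q n_{pq}[D_q]\qquad\text{in }H_{j-1}(W_{j-1},W_{j-2};\mathbb R).
$$
The sphere $\partial D_p$ is an integral cycle, so (4) forces $n_{pq}\in\mathbb Z$. Each $[S_p]$ is rectifiable by (H2). Hence $\mathcal S^{\mathbb Z}$ is a subcomplex of the integral currents.

**The isomorphisms.** Let $\mathcal S^R_{\le j}\subset C^R(W_j)$ be the span of the $[S_p]$ with $\lambda_p\le j$. By (4) and (5), the map
$$
\mathcal S^R_{\le j}/\mathcal S^R_{\le j-1}\longrightarrow C^R(W_j)/C^R(W_{j-1})
$$
is a quasi-isomorphism. By induction on $j$ and the five lemma, so is the inclusion $i:\mathcal S^R\to C^R(X)$. For $R=\mathbb Z$, this is the last assertion of (c).

For $R=\mathbb R$, part (b) says that $i\circ\mathbf P$ is chain homotopic to $\mathbf I$. Since $i$ and $\mathbf I$ are quasi-isomorphisms, so is $\mathbf P$ as a map to $\mathcal S^{\mathbb R}$. ∎

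**Remark.** The proof identifies $n_{pq}$ with the intersection number of $\partial D_p$ and $U_q$ in $W_{j-1}$. Take $D_p=S_p\cap\{f\ge f(p)-\varepsilon\}$, whose boundary meets each nonconstant orbit in $S_p$ exactly once. For a Morse–Smale flow, $n_{pq}$ is then the signed count of orbits from $q$ to $p$, as in [Lau] and [HL, Proposition 4.5].
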